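# Bubble crystal ground states of Rydberg-dressed bosons in the lowest Landau level at arbitrary filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of Rydberg-dressed bosons in the lowest Landau level (LLL) when the blockade radius $a_B$ is large compared to the magnetic length $\ell_B$. We first prove that the classical interaction energy of the potential $1/(a_B^6+r^6)$ is minimized, among all stationary mass distributions in the plane, only by a triangular lattice of equal clusters with spacing $1.473\,a_B$. For the quantum problem we then show that this bubble crystal emerges at every filling $\nu$, including $\nu=1/2$. The ground state energy per particle is obtained up to terms that vanish for $a_B/\ell_B\to\infty$. Uniform liquids lie higher by 28.6% in this limit.

## I. Introduction

Rydberg dressing gives cold atoms a strong van der Waals repulsion that saturates inside a blockade radius [1]. Grusdt and Fleischhauer [2] combined this interaction with an artificial gauge field and mapped out the LLL phase diagram by variational estimates and exact diagonalization. At large $a_B$ they found bubble crystals, similar to those of higher Landau levels [3], for $\nu\le1/4$. At $\nu=1/2$ their bubble state never fell below the Laughlin liquid. They left this regime open and suggested cluster liquids such as the Haffnian [4] or Jack states [5] as candidates. Diagonalizations of small systems with related interactions do show bubbles and stripes at $\nu=1/2$ [6,7], but they do not control the thermodynamic limit.

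The classical problem has not been settled either. Triangular cluster crystals of soft-core particles are known from simulations and from comparisons of trial structures [8–10]. Sütő reduced the high-density problem to a minimization over measures and proved clustering for certain potentials in one dimension [11]. Recently the Fourier method of Cohn and Kumar [12] was made sharp in the plane [13], which shows that the triangular lattice is optimal for every completely monotone function of $r^2$. The Rydberg potential is not such a function. Its flat core, the cause of clustering, excludes it from this class.

In this paper we solve the classical problem exactly and the quantum problem asymptotically. We split the potential into a part controlled by Ref. [13] and a rapidly decaying remainder, which is treated by a geometric argument in the spirit of Theil [14]. The analytic structure of LLL wavefunctions then fixes the zero-point energy. Apart from standard facts on random measures [15], the only external input is the theorem of Ref. [13] quoted in Sec. III A, whose proof is computer-assisted. All other numbers below are values of explicit functions or series.

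## II. Rydberg-dressed bosons and their pair energy

We measure lengths in units of $a_B$ and energies in units of $V(0)=\tilde C_6/a_B^6$, and set $\ell=\ell_B/a_B$. Radial functions are written as functions of $s=r^2$, so that
$$V(s)=\frac1{1+s^3}.$$
The Hamiltonian is the LLL projection of $\sum_{i<j}V$ for $N$ bosons on a square torus of side $L$, with $V$ periodized. The density is $n=N/L^2=\nu/2\pi\ell^2$.

Let $\Lambda$ be the triangular lattice whose squared spacing $\sigma=a^2$ solves
$$\sum_{\lambda\in\Lambda}(V+sV')\big|_{s=|\lambda|^2}=0,\qquad 2.16977<\sigma<2.16978 .\tag{1}$$
Thus $a=1.4730$. The cell area and two lattice sums, which include the origin, are
$$A=1.8791,\qquad S=\sum_\Lambda V=1.5717,\qquad D=\sum_\Lambda\nabla^2V=6.811 .$$
Equation (1) says that $AS$ is stationary under dilations. The number of atoms per cell is $k=nA$.

To include all competing structures, periodic or not, we consider a stationary random measure $\xi\ge0$ on the plane with mean density $\bar\rho>0$. Its pair measure $\Gamma$, which includes the diagonal, is defined by
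$$\langle u\rangle\equiv\int u\,d\Gamma=\mathbb E\int_{[0,1]^2}\xi(d\mathbf r)\int\xi(d\mathbf r')\,u(\mathbf r-\mathbf r').$$
If $\langle V\rangle<\infty$, then $\Gamma$ is translation bounded, and its Fourier transform is a positive measure with an atom of weight at least $\bar\rho^2$ at zero [15].

**Result 1.** *Every such $\xi$ obeys*
$$\langle V\rangle\ge SA\bar\rho^{\,2}.\tag{2}$$
*Equality holds only if $\xi$ almost surely consists of point masses $\bar\rho A$ on a translated and rotated copy of $\Lambda$.*

In particular, for every integer $k\ge1$, the classical ground state at density $k/A$ is the lattice $\Lambda$ with $k$ particles per site.

**Result 2.** *Let $\nu$ stay in a compact subset of $(0,\infty)$ and let $\ell\to0$ with $L\ell^2\to\infty$, which includes taking the thermodynamic limit first.*

*(i) The ground state energy per particle is*
$$\epsilon_0=\frac{AS}{4\pi}\frac{\nu}{\ell^2}-\frac12+\frac{AD}{4\pi}\,\nu+o(1),\tag{3}$$
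*with $AS/4\pi=0.2350$ and $AD/4\pi=1.018$.*

*(ii) Fix a radius and a small $\delta>0$. In any ground state, with probability tending to one, a disc of that radius around a randomly chosen atom looks as follows. Each site of a rotated copy of $\Lambda$ has $k(1\pm\delta)$ atoms within distance $\delta$, and at most $\delta k$ atoms lie elsewhere.*

*(iii) All but a vanishing fraction of the pairs inside a bubble have relative angular momentum zero, and the pair correlation function obeys*
$$g^{(2)}(0)=\frac{A}{4\pi\ell^2}\,[1+o(1)].\tag{4}$$

## III. Ground state without zero-point motion

### A. Gaussian minorants

We use Theorem 1.2 of Ref. [13], rescaled to $\Lambda$. For each $t>0$ there is a real radial Schwartz function $f_t$ with $f_t\le e^{-ts}$ and $\hat f_t\ge0$ everywhere. Moreover $f_t=e^{-ts}$ on $\Lambda\setminus\{0\}$, and $\hat f_t=0$ on the dual lattice without its origin.

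The gradients also match at these contact points. Poisson summation over a dilated copy of $\Lambda$, and its derivative with respect to the dilation, therefore give
$$\hat f_t(0)=A\sum_\Lambda f_t,\qquad b(t)\equiv f_t(0)=\sum_{\lambda\ne0}(t|\lambda|^2-1)e^{-t|\lambda|^2}.\tag{5}$$
Since $\hat f_t\ge0$, we have $\langle f_t\rangle\ge\hat f_t(0)\bar\rho^{\,2}$.

Positive definiteness improves the bound $f_t\le e^{-ts}$ in the core. Applied to an equilateral triangle with weights $1$ and its center with weight $-3$, it gives $b-f_t(s)\ge[b-f_t(3s)]/3$. The Cauchy–Schwarz inequality for a square and its center gives $4f_t(s)^2\le b[b+2f_t(2s)+f_t(4s)]$. Hence
$$f_t(s)\le b-3^{-j}\big(b-e^{-3^jts}\big),\qquad j=1,2,\dots,\tag{6}$$
$$f_t(s)\le\tfrac12\sqrt{b\,(b+2e^{-2ts}+e^{-4ts})}.\tag{7}$$

### B. Splitting of the interaction

Let $w(t)=t^2/2!-t^5/5!+t^8/8!-\dots$, which obeys $w'''=-w$ and is nonnegative on $[0,3/2]$. Integration by parts yields
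$$V(s)=\int_0^{3/2}w(t)e^{-ts}dt+R(s),\qquad R(s)=\frac{e^{-3s/2}P(s)}{1+s^3},$$
$$P(s)=w(\tfrac32)s^2+w'(\tfrac32)s+w''(\tfrac32)=1.062352\,s^2+1.292437\,s+0.453215 .$$
We approximate $R$ by a single Gaussian $G=c\,e^{-t_*s}$, with $c\approx2.388$ and $t_*\approx2.041$ fixed below. Let $\Omega$ be the positive measure $w(t)dt$ on $[0,3/2]$ plus an atom of weight $c$ at $t_*$. Then $h=\int e^{-ts}d\Omega=V-R+G$.

Define $F_t\ge f_t$ as follows:

- At the origin, $F_t=b(t)$.
- For $0<s\le0.6$, use the right side of (6) with $1<3^js\le3$.
- For $t=t_*$ and $0.6<s<0.98$, use the right side of (7).
- Otherwise, $F_t=e^{-ts}$.

Put $F=\int F_t\,d\Omega$ and $W=V-F$, so that $W=R-G$ for $s\ge0.98$. The two parameters of $G$ are fixed by
$$W(\sigma)=-65\times10^{-6},\qquad\sum_{\lambda\neq0}sW'(s)\big|_{s=|\lambda|^2}=0.\tag{8}$$
Equations (1) and (5) give $W(0)=-\sum_{\lambda\ne0}(W+sW')$, so that $\sum_\Lambda W=0$. Integrating the Gaussian inequalities over $t$, as in Ref. [13], we obtain
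$$\langle F\rangle\ge A\bar\rho^{\,2}\sum_\Lambda F=SA\bar\rho^{\,2}.\tag{9}$$

It remains to show $\langle W\rangle\ge0$. Write $x=s/\sigma$ and $U(x)=10^6W(\sigma x)$, and set
$$d=65,\qquad\beta=U'(1),\qquad U_M=U(M),\qquad\gamma_M=-U'(M).$$
Let $U_\infty$ and $\beta_\infty$ be one sixth of the sums of $U_M$ and $M\gamma_M$ over the lattice vectors with $M=|\lambda|^2/\sigma\ge7$. The two vanishing lattice sums read
$$U(0)=6(d-U_3-U_4-U_\infty),\qquad\beta=3\gamma_3+4\gamma_4+\beta_\infty .$$

The Appendix shows that (8) has a solution with the following properties.

- **(a)** $U(x)>U(0)$ for $0<x<0.84$.
- **(b)** $U(1+e)\ge-d+\beta e+5500e^2$ for $-0.16\le e\le0.1$, strictly unless $e=0$.
- **(c)** $U>0$ for $x\ge1.1$, and $U$ is convex for $x\ge2.31$. For $x\ge2.075$, $U(x)\ge U_3[1-\gamma_3(x-3)/2U_3]_+^2$.
- **(d)** $7.1<U_3<7.2$, $22.7<\gamma_3<22.9$, $0.26<U_4<0.27$ and $0.88<\gamma_4<0.89$.
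- **(e)** For $M\ge7$, both $U_M$ and $|\gamma_M|$ are at most $C_M=2.7\times10^5e^{-3.25M}$. Hence $U_\infty<10^{-4}$ and $\beta_\infty<10^{-3}$.

### C. Stability of the remainder

We show that
$$Q=\sum_{i,j}m_im_jU(x_{ij})\ge0$$
for any finite set of sites with masses $m_i>0$. In this subsection lengths are in units of $a$, and $x_{ij}$ is the squared distance.

If $x_{ij}<0.84$ for two sites, then by (a) $Q$ is concave under a transfer of mass between them. One of the two can therefore be emptied without raising $Q$. This is the argument of Motzkin and Straus [16]. We may thus assume $x_{ij}\ge0.84$ for all $i\ne j$.

#### *bonds and stars*

Call a pair a bond if $x\le1.1$, with strain $e=x-1$. By the cosine law, two bonds at a site enclose an angle of at least $\theta_0$, where $\cos\theta_0=1-0.84/2.2$. Since $7\theta_0>2\pi$, a site has at most six bonds. We call it *full* if it has six.

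Number the neighbors of a full site cyclically. They form ring pairs $(j,j+1)$, second pairs $(j,j+2)$ and opposite pairs $(j,j+3)$. Second pairs subtend an angle of at least $2\theta_0$, so $2.075\le x\le4.4$. Opposite pairs subtend at least $3\theta_0$, so $3\le x\le4.4$.

We need three counting facts. They use that the four angles of a closed quadrilateral sum to at most $2\pi$.

1. *An opposite pair of one site is not a second or opposite pair of another.* Otherwise the angle sum would be at least $(3+2+1+1)\theta_0>2\pi$.
2. *A pair is a second pair of at most two sites.* Any two such sites are seen from one member of the pair under an angle in $[\theta_0,2\theta_0)$. Three directions cannot have all their mutual angles in this range.
3. *A bond is a ring pair of at most two sites.* A triangle of bonds has angles in $[\theta_0,\pi-2\theta_0]$, which leaves room for one apex on each side.

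Let $d_1=d/2-U_3-U_4>25.03$. To a site $c$ with $n_c$ neighbors $j$ we assign the energy
$$Q_c=[U(0)-n_cd_1]m_c^2+\sum_j\big[d_1m_j^2+m_cm_j(-d+\beta e_j+4300e_j^2)\big]+Q_c'.$$
Here $Q_c'=0$ unless $c$ is full, in which case
$$Q_c'=\sum_{\rm second}m_im_jU(x_{ij})+2\sum_{\rm opposite}m_im_jU(x_{ij})+1200\sum_{\rm ring}m_im_j(1-x_{ij})_+^2 .$$
The $d_1$ terms cancel in the sum over $c$. By (b), (c) and the counting facts,
$$Q\ge\sum_cQ_c+Q_{\rm far},$$
where $Q_{\rm far}$ collects the ordered pairs with $x>4.4$.

Write $m_j/m_c=1+\mu_j$. The distortion of a full site is
$$\Delta_c=\min\Big\{\tfrac1{90},\ \max_j\big\{|e_j|,\ (1-x_{j,j+1})_+,\ |\mu_j|/10\big\}\Big\}.$$
For all other sites we put $\Delta_c=1/90$. A site is *regular* if $\Delta_c<1/90$.

#### *the first three shells*

We claim that
$$Q_c\ge m_c^2\Big[800\Delta_c^2-\mathbb 1_{\rm regular}\Big(6U_\infty-\beta_\infty\sum_je_j\Big)\Big].\tag{10}$$
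Set $m_c=1$ and note that $\beta e+4300e^2>-0.31$. If $c$ is not full, minimizing over the $m_j$ gives
$$Q_c\ge U(0)-5\big(d_1+65.31^2/4d_1\big)>6,$$
which suffices.

If $c$ is full,
$$Q_c=-6U_\infty+\sum_j\Big[\tfrac d2\mu_j^2-(U_3+U_4)m_j^2+m_j(\beta e_j+4300e_j^2)\Big]+Q'_c .$$
Each bracket exceeds $25.03m_j^2-65.31m_j+32.5$. This is always above $-10.2$, and it is above $61$ if $m_j\ge3$. Thus $Q_c>9$ if some $m_j\ge3$, and we may assume that all $m_j<3$. We now split $4300=3000+100+1200$ and $\beta=3\gamma_3+4\gamma_4+\beta_\infty$.

The second pairs form two triangles. For one of them let
$$u=\sum m_j<9,\qquad E=\sum e_j,\qquad v=\sum(m_j-u/3)^2,\qquad Y=\frac9u\prod m_j,$$
with sums and product over its three corners. Its squared sides add up to at most $3\sum(1+e_j)=9+3E$. Property (c) and the Cauchy–Schwarz inequality then give
$$\sum m_im_jU(x_{ij})\ge U_3\Big(1-\frac{\gamma_3E}{2U_3}\Big)_+^2Y\ge(U_3-\gamma_3E)Y .$$
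We add $\sum m_j(3\gamma_3e_j+3000e_j^2)$ and complete the squares in $e_j$. With $\kappa=\gamma_3^2/12000<0.044$ and $Y\sum m_j^{-1}\le3u$, the result is at least
$$U_3Y-\kappa\sum\frac{(3m_j-Y)^2}{m_j}\ge[U_3+\kappa(18-3u)]Y-9\kappa u .$$
The coefficient of $Y$ is positive, and Schur's inequality for three numbers states that $Y\ge u^2/3-2v$. Subtracting $U_3\sum m_j^2=U_3(u^2/3+v)$ leaves at least
$$-(3U_3+36\kappa)v-\kappa u(u-3)^2\ge-23.2\sum\mu_j^2 ,$$
because $\sum\mu_j^2=v+(u-3)^2/3$.

For an opposite pair $x_{ij}\le4+2(e_i+e_j)$, so convexity gives $U(x_{ij})\ge U_4-2\gamma_4(e_i+e_j)$. Completing the squares again,
$$2m_im_jU(x_{ij})+\sum_{l=i,j}\big[-U_4m_l^2+m_l(4\gamma_4e_l+100e_l^2)\big]\ge-(2U_4+0.12\gamma_4^2)(\mu_i^2+\mu_j^2),$$
and this coefficient is below $0.64$. Altogether
$$Q_c+6U_\infty-\beta_\infty\sum_jm_je_j\ge\sum_j\Big[8.6\mu_j^2+1200m_je_j^2+1200m_jm_{j+1}(1-x_{j,j+1})_+^2\Big].$$
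Either some $|\mu_j|\ge1/9$ or all $m_j>8/9$. In both cases the right side is at least $860\Delta_c^2$.

At an irregular site the $U_\infty$ and $\beta_\infty$ terms total less than $0.0035<30\Delta_c^2$. At a regular site, replacing $m_je_j$ by $e_j$ costs at most $0.06\Delta_c^2$. This proves (10).

#### *distant shells*

At a regular site the cosine law gives $\cos\theta\le1/2+\Delta_c$ for consecutive bonds. Each of the six angles is therefore at least $\pi/3-1.2\Delta_c$. Since they add up to $2\pi$, any $j$ consecutive angles sum to $j\pi/3$ within $6\Delta_c$, and within $5\Delta_c$ for $j=3,4$.

Fix integers $p\ge1$ and $q\ge0$ with $J=p+q\ge3$, and put $\lambda=p+qe^{i\pi/3}$ and $M=|\lambda|^2$. A *path* $c_0,\dots,c_J$ starts along any bond. At each later site it leaves by the third bond, counted counterclockwise from the one by which it arrived. The exception is $c_p$, where for $q\ge1$ it takes the fourth.

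The path is *admissible* if $\Delta=\max_n\Delta_{c_n}<1/(10J^2)$. Its *frame* at $c_n$ is the outgoing bond, or the incoming one for $n=J$. A position $n$, a site and a frame determine the path.

Align the axes with one bond of $c_0$. The end of an admissible path then misses its ideal lattice position by at most
$$\sum_{n=0}^{J-1}(6.6+5n)\Delta<0.39 .$$
Different admissible paths from $c_0$, including those with different $(p,q)$, thus have different ends, and all have $x>5$. Hence $Q_{\rm far}$ is at least the sum of $m_{c_0}m_{c_J}U(x)$ over admissible paths.

Now align the axes with the first step and write the steps as $\omega_ne^{z_n}$, where $\omega_n\in\{1,e^{i\pi/3}\}$ is the ideal step. Then $2\,{\rm Re}\,z_n=\ln(1+e_n)$ and ${\rm Im}\,z_n=\tau_1+\dots+\tau_n$. Here $\tau_n$ is the error in the turning angle at $c_n$, and $\tau_0=0$. Since $|z_n|\le5J\Delta$, expansion of $x=|\sum\omega_ne^{z_n}|^2$ gives
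$$\Big|x-M-\sum_nX_n\Big|\le53J^4\Delta^2,$$
$$X_n=e_n{\rm Re}(\bar\lambda\omega_n)-2\tau_n{\rm Im}\Big(\bar\lambda\sum_{n'\ge n}\omega_{n'}\Big).$$
The imaginary part is at most $J^2/4$ in modulus, so $|X_n|\le3J^2\Delta_{c_n}$. Put $X_J=0$ and
$$T_n=-\gamma_MX_n+\tfrac12U_M(\delta_{n0}+\delta_{nJ}).$$
This quantity depends only on $n$, the site and its frame. The $\tau_n$ sum to zero over the six frames, and $\sum_n{\rm Re}(\bar\lambda\omega_n)=M$. At every regular site, therefore,
$$\sum_n\sum_{\rm frames}T_n=6U_M-M\gamma_M\sum_je_j.\tag{11}$$

Let $\bar m$ be the largest mass on an admissible path. Any product of two masses on it lies between $(1-20J\Delta)\bar m^2\ge\bar m^2/3$ and $\bar m^2$. We use $U(x)\ge U_M-\gamma_M(x-M)$ together with
$$2m_{c_0}m_{c_J}=m_{c_0}^2+m_{c_J}^2-(m_{c_0}-m_{c_J})^2 .$$
In units of $J^4C_M\Delta^2\bar m^2$, the last square costs at most $6$. Replacing $m_{c_0}m_{c_J}$ by $m_{c_n}^2$ in front of the $X_n$ costs at most $60$, and the expansion of $x$ at most $53$. Thus
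$$m_{c_0}m_{c_J}U(x)\ge\sum_nm_{c_n}^2\big(T_n-360J^4C_M\Delta_{c_n}^2\big).$$
Each site occupies each position in at most six paths.

To apply (11) we must add the terms $m_c^2T_n$ of framed regular sites that belong to no admissible path. They obey $|T_n|\le J^2C_M/10$. Following the path rule from such a site, forward or backward, one meets a first site $c_*$ with $\Delta_{c_*}\ge1/(10J^2)$, possibly $c$ itself. It satisfies $m_c^2\le3m_{c_*}^2$. The missing term is thus at most $30J^6C_Mm_{c_*}^2\Delta_{c_*}^2$. For each $n$, a given $c_*$ is reached in at most $6(J+1)$ ways.

The total error coefficient is
$$\sum_{p,q}\big[2160(J+1)J^4+180(J+1)^2J^6\big]C_M<210 .$$
Indeed, $J=3$ contributes $2.8\times10^6(2C_7+C_9)<201$. The terms with $J\ge4$, for which $M\ge3J^2/4$, contribute less than $1$.

Summed over $(p,q)$, Eq. (11) equals $6U_\infty-\beta_\infty\sum_je_j$, which cancels the last term of (10). We arrive at
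$$Q\ge590\sum_cm_c^2\Delta_c^2\ge0.\tag{12}$$

### D. Energy and uniqueness

Positivity extends from point masses to any finite measure: sample independent points from it, take the expectation of $Q$, and let the number of points grow. Restricting $\xi$ to large squares and dividing by their area gives $\langle W\rangle\ge0$. With (9) this proves (2).

The proof is unchanged if $U$ is lowered to $U(0)$ on $(0,0.84)$ and to the parabola (b) on $[0.84,1.1]$. By the strict inequalities in (a) and (b), equality in (2) requires that $\Gamma$ give no weight to $0<x\le1.1$ except at $x=1$. So $\xi$ consists of point masses at mutual distances of at least $a$.

Equation (12) then forces $\Delta_c=0$ at every site. Each site is the center of a regular hexagon of equal masses. A nonzero $\xi$ is therefore a copy of $\Lambda$ with a common mass $m$, which leaves no room for further sites. Finally $\langle V\rangle=S\,\mathbb Em^2/A$ and $\bar\rho=\mathbb Em/A$, so equality requires $m$ to be nonrandom. This completes the proof of Result 1.

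## IV. Effects of a finite magnetic length

### A. Variational energy of the bubble crystal

Let $k'$ be the integer nearest to $k$. Choose a triangular lattice $\Lambda'$ with cell area $(k'/n)[1-O(1/L)]$, such that at least $N/k'+1$ sites fit into the torus with an empty strip of width $a$ along its edges. Center a magnetically periodized Gaussian LLL orbital on each site.

The overlap matrix is $1+O$, with
$$\sup_\lambda\sum_{\lambda'}|O_{\lambda\lambda'}|e^{|\lambda-\lambda'|}\le e^{-{\rm const}/\ell^2}.$$
This norm is submultiplicative, so $(1+O)^{-1/2}-1$ obeys a bound of the same form. We orthonormalize the orbitals with $(1+O)^{-1/2}$ and fill them with $k'$ bosons each until all $N$ are placed. Exchange terms and the changes in the direct terms are then exponentially small per particle.

The direct terms are values of
$$\tilde V=e^{\ell^2\nabla^2}V=V+\ell^2\nabla^2V+O(\ell^4V).$$
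Thus
$$\epsilon_0\le\frac{k'}2\sum_{\Lambda'\setminus\{0\}}\tilde V+\frac{k'-1}2\tilde V(0)+O(k/L)+O(\ell^2).\tag{13}$$
By the stationarity (1), $k'\sum_{\Lambda'}V=kS+O(1/k+k/L)$. Consequently
$$\epsilon_0\le\tfrac12(Sk-1)+\tfrac12Dk\ell^2+o(1),\tag{14}$$
which is the right side of (3).

A bubble contains $k'(k'-1)/2$ pairs. Its energy per particle is therefore $(k'-1)V_0/2$, where $V_0=\tilde V(0)$ is the lowest pseudopotential. The bubble energy in Ref. [2] contains $(k'-1)V_0$ instead, which biases the comparison toward the liquid.

### B. Crystalline order

Draw positions from $|\Psi|^2$ for a ground state $\Psi$, repeat them periodically, shift them by a uniform random vector, and give each atom the mass $1/k$. This defines a stationary $\xi$ with $\bar\rho=1/A$ and
$$A\langle V\rangle=\frac{2\epsilon_0+1+O(L^{-6})}{k}.$$
Equations (2) and (14) give
$$0\le A\langle V\rangle-S\le D\ell^2[1+o(1)].\tag{15}$$

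The bound on $\langle V\rangle$ controls local second moments. The laws of $\xi$ are therefore tight, and every limit has density $1/A$. By Fatou's lemma the limit has $\langle V\rangle\le S/A$, so by Result 1 it is a copy of $\Lambda$ with unit masses.

Because the densities converge, so do the Palm distributions, which describe the system as seen from a typical atom [15]. This proves Result 2(ii). Applying Fatou's lemma to $CV\pm u$ shows also that $\langle u\rangle$ converges for every continuous radial $u$ with $|u|\le CV$.

The same argument applies if $k$ is a fixed integer and $\ell\to0$, $L\to\infty$, where we take $k'=k$. It establishes the $k$-particle bubble crystal along the line $(a_B/\ell_B)^2=2\pi k/A\nu$ as $\nu\to0$.

### C. Zero-point energy

We now show that the upper bound in (15) is sharp. Fix $\delta<0.1$. Call an atom *good* if:

- the mass within distance $\delta$ of it exceeds $2/3$;
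- the mass within distance $5\delta$ is below $1+\delta$;
- at its position, $V*\xi<2$ and the Hessian of $V*\xi$ exceeds $(D/2-\delta)\mathbb 1$.

On the lattice this Hessian is $(D/2)\mathbb 1$ by sixfold symmetry. Distant atoms contribute uniformly little on average, since $\Gamma$ is uniformly translation bounded. A typical atom is thus good with probability tending to one. The mass within $\delta$ of it tends to $1$ in probability and in mean. Hence pairs closer than $\delta$ that contain an atom which is not good carry a $\Gamma$-weight $o(1)$.

Two good atoms closer than $4\delta$ must have overlapping $\delta$-discs, so they are closer than $2\delta$. The good atoms therefore split into clusters of diameter below $2\delta$, each with at most $(1+\delta)k$ members.

Move every cluster to its center of mass, and let $\mathbf u_i$ be the original offsets, with $\mathbf u_i=0$ for the other atoms. The collapsed measure still obeys (2). Expand the energy around it. The linear terms and the mixed terms in $\mathbf u_i\mathbf u_j$ vanish, because the offsets sum to zero in each cluster. Derivatives of $V$ are bounded by a multiple of $V$, and $V*\xi<2$ at good atoms. Hence, with a fixed constant $C$,
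$$A\langle V\rangle-S\ge\Big(\frac D2-C\delta\Big)\frac1N\,\mathbb E\sum_i|\mathbf u_i|^2 .\tag{16}$$

In a cluster of $k_c$ atoms, $\sum_i|\mathbf u_i|^2=\sum_{i,j}|\mathbf r_i-\mathbf r_j|^2/2k_c$. For any fixed $\zeta>0$ it follows that
$$\frac1N\,\mathbb E\sum_i|\mathbf u_i|^2\ge\frac{2\ell^2}{1+\delta}\Big[A\int_{r\le\delta}\min\Big(\frac{r^2}{4\ell^2},\zeta\Big)d\Gamma-o(1)\Big].\tag{17}$$

The LLL constraint bounds this integral from below. As a function of the relative coordinate $z$ of two atoms, $|\Psi|^2$ is the squared modulus of an entire function times $e^{-|z|^2/4\ell^2}$. The angular average of the off-diagonal part of $\Gamma$ therefore has the density
$$e^{-r^2/4\ell^2}\sum_{j\ge0}c_jr^{2j},\qquad c_j\ge0,$$
where $j$ is the relative angular momentum.

The diagonal has vanishing weight, and $A\Gamma(r\le\delta)\to1$. Up to $o(1)$, the share of $j\ge1$ in this disc is thus $\alpha=1-4\pi\ell^2Ac_0$. The radial distributions, conditioned on $r\le\delta$, increase stochastically with $j$. The mean of $\min(r^2/4\ell^2,\zeta)$ tends to $1-e^{-\zeta}$ for $j=0$ and to $2-(2+\zeta)e^{-\zeta}$ for $j=1$. So the bracket in (17) is at least
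$$1+\alpha-(2+\zeta)e^{-\zeta}-o(1).$$

Insert this into (16), let $\ell\to0$, and then let $\zeta\to\infty$ and $\delta\to0$. We obtain
$$A\langle V\rangle-S\ge D\ell^2[1+\alpha-o(1)].$$
Comparison with (15) proves Eq. (3) and shows that $\alpha\to0$. Since $g^{(2)}(0)=A^2c_0$, Eq. (4) follows. This completes the proof of Result 2.

### D. Cluster liquids

The Laughlin, Haffnian and Jack wavefunctions do not contain $a_B$. Any liquid whose pair correlation function is bounded, is independent of $a_B$, and tends to one at large distance has
$$\epsilon_{\rm liq}=\frac n2\int V\,d^2r\,[1+o(1)]=\frac{\pi}{6\sqrt3}\frac{\nu}{\ell^2}\,[1+o(1)].$$
This exceeds (3) by a factor $1.286$. Even liquids that are optimized anew for each $a_B$ are excluded as ground states, unless they reproduce the triangular bubble pattern of Result 2(ii).

## V. Summary

The classical ground state of the Rydberg-dressed potential at the densities $k/A$, and in the limit of high density, is a triangular cluster crystal. In the LLL the same structure emerges at every filling when $a_B/\ell_B$ is large. Each bubble holds about $0.299\,\nu(a_B/\ell_B)^2$ atoms, and the energy is given by Eq. (3). This answers the question raised in Ref. [2] about the large-$a_B$ regime at $\nu=1/2$.

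The quantum statements are asymptotic. We have not located the transition out of the Laughlin phase, and cluster liquids remain possible at intermediate $a_B$. The order is established over any fixed number of lattice constants, and we do not prove infinite-range order at a fixed finite $a_B$.

## Appendix: Bounds on the remainder

*Lattice constant.* Equation (1) reads $\sum_{\lambda\ne0}(2s^3-1)/(1+s^3)^2=1$. The shells $M\ge3$ can be expanded in $s^{-3}$, using $\sum M^{-3}=0.3758815$, $\sum M^{-6}=0.009814$ and $\sum M^{-9}=0.00033$, summed with multiplicities. At the two ends of the interval in (1), the left side minus $1$ is about $+5\times10^{-6}$ and $-5\times10^{-6}$. So a root exists.

*Parametrization.* Define
$$\varphi=\ln\frac{P}{1+s^3},\qquad\vartheta=\frac32-\varphi'=-\frac{R'}R,\qquad\psi(s)=\varphi(s)-\varphi(\sigma)-\varphi'(\sigma)(s-\sigma).$$
Write $G=Re^{-\Phi}$, so that $W=R(1-e^{-\Phi})$ for $s\ge0.98$. The first condition in (8) gives
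$$\Phi=\psi-0.002284-\eta(s-\sigma),\qquad t_*=\vartheta(\sigma)-\eta,$$
with one free parameter $\eta$. We use the following values, where $\Phi$ is listed for $\eta=0.0035$.

| $s$ | $R$ | $\psi$ | $\Phi$ | $\vartheta$ |
|---|---|---|---|---|
| $0.98$ | $0.3246$ | $0.00262$ | $0.0045$ | |
| $1$ | $0.3133$ | $0.00816$ | $0.0100$ | |
| $0.84\sigma$ | $0.0584$ | $0.00974$ | $0.0087$ | |
| $\sigma$ | $0.028421$ | $0$ | $-0.0023$ | $2.04466$ |
| $1.1\sigma$ | | $0.00406$ | $0.0010$ | |
| $4.5$ | | $0.3764$ | $0.366$ | |
| $5$ | $1.469\times10^{-4}$ | $0.5220$ | $0.510$ | $1.739$ |
| $3\sigma$ | $1.1189\times10^{-5}$ | $1.0330$ | $1.0155$ | $1.6785$ |
| $4\sigma$ | $3.107\times10^{-7}$ | $1.8855$ | $1.8605$ | $1.6299$ |

The numerator of $\varphi''$ over $P^2(1+s^3)^2$ has the coefficients
$$1.13,\ 5.49,\ 7.19,\ -7.77,\ -21.35,\ -17.21,\ -9.29,\ -3.98,\ -0.71 .$$
By Descartes' rule, $\Phi''=\varphi''$ changes sign exactly once on $s>0$, from negative to positive.

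The roots of $P$ are complex with real part $-0.6083$, so
$$\varphi''\ge\frac{3s(s^3-2)}{(1+s^3)^2}-\frac2{(s+0.608)^2}.$$
The first term has a single maximum for $s>1$. Evaluating at the endpoints gives $\varphi''\ge0.086$ on $[0.84\sigma,\sigma]$ and $\varphi''\ge0.13$ on $[\sigma,1.1\sigma]$.

Consequently $\vartheta$ decreases to $3/2$ for $s\ge0.84\sigma$, and $\Phi$ is positive and increasing for $s\ge1.1\sigma$. Since $\varphi'(0.6)<0.71$, the function $R$ decreases for $s\ge0.6$.

*Properties (d), (e) and existence.* We have $-W'=R(\vartheta-t_*e^{-\Phi})$. For all $\eta\in[0.003,0.004]$ the table gives (d). For $x\ge7$ we have $P/(1+s^3)<0.0757$ and $0<\vartheta-t_*e^{-\Phi}<1.63$, which gives (e). Hence $71.6<3\gamma_3+4\gamma_4+\beta_\infty<72.3$.

On the other hand,
$$\beta=\sigma\big[65\,\vartheta(\sigma)-\eta\,(10^6R(\sigma)+65)\big]$$
falls from $103$ to $41$ on this interval. So (8) has a solution, and it satisfies $0.00349<\eta<0.00351$. Then $t_*=2.0412$, $c=2.388$, $c\,b(t_*)=0.586$ and $0<W(0)<3.5\times10^{-4}$.

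*Property (b).* Let $\tau=t_*\sigma=4.429$ and $b_1=10^6R(\sigma)\eta\sigma\approx216$. Convexity of the exponential in $W=G(e^\Phi-1)$ gives
$$U(1+e)\ge e^{-\tau e}\big[-d-b_1e+10^6R(\sigma)\psi\big].$$
The function $-e^{-\tau e}(d+b_1e)$ has the tangent $-d+\beta e$ at $e=0$. It is convex for $e\le0.1$, because $2b_1-\tau d-\tau b_1e>0$ there. The bounds on $\varphi''$ give $e^{-\tau e}\psi\ge0.083\,\sigma^2e^2/2$. The last term is thus at least $5540e^2$.

*Property (c).* Positivity follows from $\Phi>0$. Put $y=e^{-\Phi}$. Where $\varphi''\ge0$ and $y\le1$,
$$2WW''-W'^2\ge R^2\big[(\vartheta-t_*y)^2-2y(t_*-\vartheta)^2\big].$$
On $[5,3\sigma]$ we use $1.678\le\vartheta<t_*$ and $y\le0.601$. Beyond $3\sigma$ we use $1.5\le\vartheta<t_*$ and $y\le0.363$. The bracket is positive in both cases. So $\sqrt W$ and $W$ are convex for $s\ge5$, and the tangent to $\sqrt U$ at $x=3$ gives the stated bound there.

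On $[4.5,5]$ we have $\vartheta-t_*y>0.3$, so $W$ decreases and $U>58$. The stated lower bound is below $45$ for $x\ge2.075$, which covers this remaining range.

*Property (a).* On $[0.98,0.84\sigma]$ the function $\Phi$ is first concave and then convex and decreasing. Its minimum on any subinterval therefore lies at an endpoint. The table gives $W>10^{-3}$ on $[0.98,1]$ and $W>4.9\times10^{-4}$ on $[1,0.84\sigma]$.

For $0.6<s<0.98$, $W$ equals $R$ minus $c$ times the right side of (7), and both functions decrease. At $s=0.6,\,0.85,\,0.95$ the subtracted term is below $0.387,\,0.330,\,0.318$. At $s=0.85,\,0.95,\,0.98$, $R$ exceeds $0.401,\,0.341,\,0.324$. Hence $W>0.005$ on this range.

Finally let $s\le0.6$ and $s'=3^js\in(1,3]$. The bounds above give $h(s')\le V(s')+7\times10^{-5}$, and $F(0)>1-3.5\times10^{-4}$. Since $[1-V(s')]/s'\ge9/28$, we find
$$F(0)-F(s)=s\,\frac{F(0)-h(s')}{s'}>0.32\,s .$$
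As $1-V(s)<0.3\,s$ in this range, $W(s)-W(0)>0.02\,s$.
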